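\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The anisotropic Liouville equation without finite mass]{Entire solutions to the anisotropic Liouville equation in $\R^2$ without the finite mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J62, 35B08, 35B40, 35B53, 30C62}
\keywords{Liouville equation; Finsler Laplacian; Quasiregular mappings; Infinite mass}

\begin{abstract}
We study all solutions of $$-\Delta^H u=e^u\quad\text{in }\R^2,$$ where $\Delta^H$ is the Finsler Laplacian, with no assumption at infinity. Extending Liouville's theorem of 1853, we attach an entire holomorphic function to each solution and prove that every entire function vanishing at the origin arises in this way. For a centrally symmetric norm $H$ we show that the growth of the mass is quantized: either $u$ is a bubble, or it has $k\ge2$ ends and its mass grows with an exponent determined by a Hill equation, or its mass grows faster than any power. In particular, the classification conjectured by Wang and Xia and proved by Ciraolo and Li under the finite mass condition holds under the optimal condition $\int_{B_R}e^u\,dx=o(R)$, and also under the sole condition $u\to-\infty$.
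\end{abstract}

\maketitle

\section{Introduction}
Liouville \cite{Lio} discovered that the solutions of
\begin{equation}\label{eq:L}
-\Delta u=e^u\quad\text{in }\R^2
\end{equation}
are governed by holomorphic functions. One form of his theorem is that $u_{zz}-\frac12u_z^2$ is an entire function, which can be prescribed arbitrarily together with $u(0)$ and $\nabla u(0)$. This function vanishes exactly for the solutions of finite mass, classified by Chen and Li \cite{ChenLi} (see also \cite{CW}). Eremenko, Gui, Li and Xu \cite{EGLX} used Nevanlinna theory to go beyond finite mass. They showed that if the function is a polynomial of degree $k-2$, then $-u$ grows like $|x|^{k/2}$ in $k$ sectors. They also classified the solutions bounded from above, and deduced that a solution tending to $-\infty$ is radial.

We consider the anisotropic counterpart of \eqref{eq:L}. Let $H\in C^2(\R^2\setminus\{0\})$ be positive and positively homogeneous of degree one, with $H^2$ uniformly convex. We call $H$ \emph{symmetric} if $H(-\xi)=H(\xi)$. By a solution of
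\begin{equation}\label{eq:main}
-\Delta^Hu:=-\dv\big(H(\nabla u)\nabla H(\nabla u)\big)=e^u\quad\text{in }\R^2
\end{equation}
we mean a weak solution $u\in W^{1,2}_{\rm loc}(\R^2)$. Let $\hat H_0$ be the dual function of $\hat H(\xi)=H(-\xi)$. Wang and Xia \cite{WX} conjectured, for symmetric $H$, that the solutions with $e^u\in L^1(\R^2)$ are the \emph{bubbles}
\begin{equation}\label{eq:bubble}
u(x)=\log\frac{8\lambda^2}{\big(1+\lambda^2\hat H_0^2(x-x_0)\big)^2},\qquad\lambda>0,\ x_0\in\R^2.
\end{equation}
Ciraolo and Li \cite{CL} proved this, without symmetry and for the Finsler $N$-Laplacian in $\R^N$, extending the Euclidean result of Esposito \cite{Esp}.

It is natural to ask what happens when the mass is infinite. For the critical $p$-Laplace equation, the finite energy assumption has recently been removed \cite{Zhang}. For \eqref{eq:main} this is impossible: if $H$ is symmetric and $H(e)=1$, then
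\begin{equation}\label{eq:1D}
u(x)=\log\frac{2}{\cosh^2(e\cdot x)}
\end{equation}
is a solution. The anisotropic results we know of require an integrability or a stability condition; see for instance \cite{CL,XZ,LTW,HL}. For the isotropic $N$-Laplacian, finite mass can be replaced by a logarithmic lower bound \cite{CMR,Cai}. The methods of \cite{Lio,CW,EGLX} rest on conformal invariance, which \eqref{eq:main} does not have.

Our first result is that Liouville's theorem survives nevertheless. Set $F=\frac12\hat H^2$ and, given a solution $u$,
\begin{equation}\label{eq:T}
v=e^{-u/2},\qquad p=\nabla F(\nabla v),\qquad T_u=\frac1v\Big(Dp-\frac{\dv p}{2}\,I\Big).
\end{equation}
We identify $\R^2$ with $\CC$. A quasiconformal map $h:\CC\to\CC$ is \emph{normalized} if $h(0)=0$ and $h(1)=1$.

\begin{theorem}\label{thm:rep}
Let $H$ be as above, possibly asymmetric.
\begin{itemize}
\item[(i)] If $u$ solves \eqref{eq:main}, then $T_u=DY$ for a continuous map $Y$ with $Y(0)=0$, and there is a unique entire function $\Phi_u$ such that $\overline Y=\Phi_u\circ h$ with $h$ a normalized quasiconformal map. The solution is a bubble if and only if $\Phi_u\equiv0$.
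\item[(ii)] Conversely, for every entire function $\Phi$ with $\Phi(0)=0$, every $u_0\in\R$ and every $\xi_0\in\R^2$, there is a solution of \eqref{eq:main} with
$$\Phi_u=\Phi,\qquad u(0)=u_0,\qquad\nabla u(0)=\xi_0.$$
\end{itemize}
\end{theorem}

For the Euclidean norm, $h$ is the identity and $\Phi_u'=-(u_{zz}-\frac12u_z^2)$.

The function $\Phi_u$ determines the type of behavior of $u$ at infinity. To state this, let $H$ be symmetric, put $\eta(\theta)=H(\cos\theta,\sin\theta)$, and consider the Hill equation
\begin{equation}\label{eq:Hill}
(\eta^2\phi')'+\mu^2\eta(\eta+\eta'')\phi=0,\qquad\mu>0.
\end{equation}
Let $\varrho(\mu)$ be its rotation number, that is, the average number of zeros of a nontrivial solution per interval of length $\pi$. By Floquet theory \cite{Eas}, $\varrho$ is continuous, nondecreasing and unbounded. Its only intervals of constancy are the closures of the instability intervals, where it is an integer. Since $\cos\theta/\eta$ solves \eqref{eq:Hill} for $\mu=1$, we have $\varrho(1)=1$. For $k\ge3$ we may thus define
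\begin{equation}\label{eq:kappa}
[\mu_k^-,\mu_k^+]=\varrho^{-1}\Big(\frac{k}{k-2}\Big),\qquad\kappa_k^\pm=\frac{\mu_k^\mp}{\mu_k^\mp-1},
\end{equation}
and we set $\kappa_2^\pm=1$. Then
$$1=\kappa_2^\pm<\kappa_3^-\le\kappa_3^+<\kappa_4^-\le\kappa_4^+<\kappa_5^-=\kappa_5^+<\kappa_6^-=\kappa_6^+<\cdots,$$
and $\kappa_k^\pm=k/2$ in the Euclidean case. We write
$$M(R)=\int_{B_R}e^u\,dx,\qquad U(R)=\sup_{B_R}\,\max\{-u,0\}.$$

\begin{theorem}\label{thm:growth}
Let $H$ be symmetric and let $u$ solve \eqref{eq:main}. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $\Phi_u\equiv0$ and $u$ is a bubble.
\item[(b)] $\Phi_u$ is a polynomial of degree $k-1\ge1$, and
$$\lim_{R\to\infty}\frac{\log M(R)}{\log R}=\kappa\in\{\kappa_k^-,\kappa_k^+\}.$$
If $k=2$, then $M(R)/R$ stays between two positive constants for large $R$. For every $k\ge2$, each sequence $R_j\to\infty$ has a subsequence along which $-u(R_j\,\cdot)/M(R_j)\to W$ in $L^1_{\rm loc}$. Here $W\ge0$ is continuous and homogeneous of degree $\kappa$, vanishes exactly on $k$ rays, and satisfies $\Delta^HW=0$ off these rays.
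\item[(c)] $\Phi_u$ is transcendental and $\log M(R)/\log R\to+\infty$.
\end{itemize}
All three cases, and all $k\ge2$, occur.
\end{theorem}

This yields the optimal form of the classification conjectured in \cite{WX}.

\begin{theorem}\label{thm:rigid}
Let $H$ be symmetric and let $u$ solve \eqref{eq:main}. Then $u$ is a bubble as soon as one of the following holds:
$$\liminf_{R\to\infty}\frac{M(R)}{R}=0,\qquad\liminf_{R\to\infty}\frac{U(R)}{R}=0,\qquad\lim_{|x|\to\infty}u(x)=-\infty.$$
If $u$ is only bounded from above, then it is a bubble or falls under case {\rm(b)} with $k=2$.
\end{theorem}

The solution \eqref{eq:1D} shows that the linear rates cannot be improved. For asymmetric $H$, Proposition \ref{prop:comp} gives $M(R)\ge c\sqrt R$ for large $R$ unless $u$ is a bubble, which still contains the planar case of \cite{CL}.

Let us also say what is not proved. Our method is two-dimensional and gives nothing for $N\ge3$. We do not know whether the solution in Theorem \ref{thm:rep}(ii) is unique, whether the solutions with $k=2$ are periodic as in \cite{EGLX}, or whether both exponents occur when $\kappa_k^-<\kappa_k^+$.

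\subsection{Derivation of the representation}
The trace-free part of $Dp$ is the tensor on which the $P$-function method is based; see \cite{CFR,CEL}. We use it through the first order system that it satisfies. In the plane, $T_u$ is a Jacobian matrix whose potential solves a uniformly elliptic Beltrami equation. This is related to Hopf's method, in the general form given by G\'alvez and Mira \cite{GM,Mira}, where a solution is compared with the osculating member of a model family.

For the converse, we integrate \eqref{eq:T} along the rays from the origin, with $Y$ as a datum. The resulting functions determine the coefficients of a Beltrami equation, and hence a new $Y$. At a fixed point the Frobenius conditions hold, and the functions constructed along rays solve \eqref{eq:main}.

\subsection{Outline of the proof of Theorem \ref{thm:growth}}
We first show that $M$, $U$ and $(R\max_{\overline B_R}|Y|)^{1/2}$ have the same growth. We also show that on large balls $DY$ is close to the stress tensor of $\nabla u/2$, with an error that decays like a power of $R$. For symmetric $H$ the possible stress tensors form an elliptic set of matrices, in the sense of \cite{Sv}. A Campanato iteration from large to small scales, in the spirit of \cite{AL}, then gives the linear lower bound. The blow-down limits of $Y$ are classified by a hodograph transformation, as is done for $p$-harmonic functions in \cite{IM}, combined with the winding number argument of \cite{HWZ}.

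\subsection{Notation and organization of the paper}
We fix $K\ge1$ such that $K^{-1/2}I\le D^2F\le K^{1/2}I$ in $\R^2\setminus\{0\}$, and we set
$$g=\tfrac12\hat H_0^2+\tfrac14,\qquad S(\xi)=\nabla F(\xi)\otimes\xi-F(\xi)I,\qquad\Sigma=S(\R^2).$$
Thus $\nabla g$ is the inverse of $\nabla F$, and $g(\nabla F(\xi))=F(\xi)+\frac14$. We use the conventions $(DY)_{ij}=\partial_jY_i$, $(a\otimes\xi)_{ij}=a_i\xi_j$ and $\xi^\perp=i\xi$. We write $\|f\|_R=(|B_R|^{-1}\int_{B_R}|f|^2)^{1/2}$, and $a\asymp b$ if $a/b$ lies between two positive constants. The Cauchy and Beurling transforms are denoted by $\mathcal C$ and $\mathcal S$, so that $(\mathcal C\varphi)_{\bar z}=\varphi$ and $(\mathcal C\varphi)_z=\mathcal S\varphi$. Recall that $\mathcal S$ is an isometry of $L^2$ and that its $L^q$ norm tends to $1$ as $q\to2$.

Section \ref{sec:pre} introduces the potential $Y$, and Section \ref{sec:rep} proves Theorem \ref{thm:rep}. Section \ref{sec:asym} compares the growth of $Y$ with that of $u$. Section \ref{sec:quant} determines the possible exponents, and Section \ref{sec:pf} completes the proofs of Theorems \ref{thm:growth} and \ref{thm:rigid}.

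\section{Preliminaries}\label{sec:pre}
A map $f\in W^{1,2}_{\rm loc}$ is $K$-quasiregular if $|f_{\bar z}|\le\frac{K-1}{K+1}|f_z|$ a.e. We use the following standard facts \cite{AIM}.
\begin{itemize}
\item[(Q1)] A nonconstant $K$-quasiregular map on $\CC$ can be written uniquely as $\Phi\circ h$, with $\Phi$ entire and $h$ normalized and $K$-quasiconformal. Locally uniform limits of $K$-quasiregular maps are $K$-quasiregular, and Hurwitz's theorem holds for them.
\item[(Q2)] The normalized $K$-quasiconformal maps form a compact family, which is uniformly quasisymmetric and bounded in $C^{1/K}_{\rm loc}$. They satisfy $c|z|^{1/K}\le|h(z)|\le C|z|^K$ for $|z|\ge1$.
\item[(Q3)] There is $q=q(K)>2$ such that, if $f$ is $K$-quasiregular in $B_2$, then
$$\|Df\|_{L^q(B_1)}\le C\|f\|_{L^2(B_2)},\qquad\|Df\|_{L^q(B_1)}\le C_s\|Df\|_{L^s(B_2)}\quad(s>0).$$
For small $s$, this uses the self-improvement of reverse H\"older inequalities \cite{IN}.
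\end{itemize}

Let $T=DY$ and $f=\overline Y$. Then
\begin{equation}\label{eq:pm}
\begin{aligned}
f_z=T^+&:=\tfrac12(T_{11}-T_{22})-\tfrac i2(T_{12}+T_{21}),\\
f_{\bar z}=T^-&:=\tfrac12\tr T+\tfrac i2(T_{12}-T_{21}),
\end{aligned}
\end{equation}
and $|T^+|^2-|T^-|^2=-\det T$. For a symmetric matrix $A$ with $K^{-1/2}I\le A\le K^{1/2}I$, let $\nu(A)=(A_{11}-A_{22}+2iA_{12})/\tr A$. Then $|\nu(A)|\le\frac{K-1}{K+1}$, and \eqref{eq:pm} gives
\begin{equation}\label{eq:Bel}
\tr T=0\ \text{ and }\ A^{-1}T\text{ is symmetric}\quad\Longleftrightarrow\quad f_{\bar z}=-i\operatorname{Im}\big(\nu(A)f_z\big).
\end{equation}

Let $u$ be a solution. By Trudinger's inequality, difference quotients and \cite{Tol}, $u\in W^{2,2}_{\rm loc}\cap C^1$. Set $w=-u/2=\log v$ and $A=D^2F(\nabla w)$, with $A=I$ where $\nabla w=0$. Then $\nabla F(\nabla w)=A\nabla w$ and $D[\nabla F(\nabla w)]=AD^2w$ a.e. Hence \eqref{eq:main} reads $\dv\nabla F(\nabla w)=\frac12e^u$, and
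\begin{equation}\label{eq:lin}
-\dv(A\nabla u)=-\tr(AD^2u)=e^u.
\end{equation}

\begin{proposition}\label{prop:Y}
If $u$ is a solution, there is $Y\in W^{1,2}_{\rm loc}$ with $DY=T_u$ and $Y(0)=0$, and $\overline Y$ is $K$-quasiregular. With $P=g(p)/v$ we have
\begin{equation}\label{eq:sys}
\nabla v=\nabla g(p),\qquad Dp=PI+v\,DY,\qquad\dv Y=0,
\end{equation}
and
\begin{equation}\label{eq:P}
\nabla P=(DY)^T\nabla v.
\end{equation}
Conversely, if $0<v\in C^1$ and $p,Y\in W^{1,2}_{\rm loc}$ satisfy \eqref{eq:sys}, then $u=-2\log v$ is a solution and $T_u=DY$.
\end{proposition}

\begin{proof}
Let $n=\nabla F(\nabla w)=p/v$. Since $v^2\dv n=v\dv p-2F(\nabla v)$, equation \eqref{eq:main} is equivalent to $\dv p=2P$. This proves the converse statement. For a solution it also gives
\begin{equation}\label{eq:TS}
T_u=AD^2w+S(\nabla w)-\tfrac14e^uI.
\end{equation}
The first term is $Dn$. Since $\partial_j[F(\nabla w)]=\nabla w\cdot\partial_jn$, the curl of the first row of the remaining terms is
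$$\partial_2\big(n_1\partial_1w-F(\nabla w)-\tfrac14e^u\big)-\partial_1(n_1\partial_2w)=\partial_2w\,\big(\tfrac12e^u-\dv n\big)=0.$$
The second row is treated in the same way. Hence $T_u=DY$ for some $Y$, and \eqref{eq:sys} follows. Differentiating $vP=g(p)$ gives \eqref{eq:P}. Finally,
$$A^{-1}T_u=D^2w+\nabla w\otimes\nabla w-\big(F(\nabla w)+\tfrac14e^u\big)A^{-1}$$
is symmetric. By \eqref{eq:Bel}, $\overline Y$ is $K$-quasiregular. In particular $Y$ is continuous, and we may arrange that $Y(0)=0$.
\end{proof}

We also need to control $D^2u$ outside a small set.

\begin{lemma}\label{lem:tail}
There are $C,\varepsilon>0$, depending only on $K$, with the following property. If $u$ is a solution, $L\ge1$, $U(2)\le L$ and $M(2)\le L$, then
$$\big|\{x\in B_1:|\nabla u|+|D^2u|>CtL\}\big|\le Ct^{-\varepsilon}\qquad\text{for all }t\ge1.$$
\end{lemma}

\begin{proof}
Let $\tau=\sqrt t\,L$ and $\bar u=\min\{u,\tau\}$, so that $|\bar u|\le\tau$ in $B_2$. By \eqref{eq:lin} and Bony's maximum principle for $W^{2,2}$ functions in the plane, $\bar u$ is a viscosity supersolution of a Pucci equation. We apply Lin's estimate \cite{Lin} in the form of \cite[Proposition 3.1]{ASS}. It says that, at each point of $B_1$ outside a set of measure $Cs^{-\varepsilon_1}$, such a function is touched from below in $B_2$ by a paraboloid of opening $s\tau$. Take $s=\sqrt t$, and discard also the set $\{u\ge\tau\}\cap B_1$, whose measure is at most $Le^{-\tau}\le t^{-1/2}$. At almost every remaining point, $|\nabla u|\le2\tau+tL$ and $D^2u\ge-tLI$. Since $\tr(AD^2u)\le0$, also $|D^2u|\le CtL$ there.
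\end{proof}

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}
Since $g$ need not be $C^2$ at the origin, we work with its standard mollifications $g_n$ at scale $1/n$. Uniformly in $n\ge1$, they satisfy
$$K^{-1/2}I\le D^2g_n\le K^{1/2}I,\qquad g_n(p)\asymp1+|p|^2,\qquad|\nabla g_n(p)|\le C(1+|p|).$$
In terms of $b=p-vY$, the first two equations of \eqref{eq:sys}, with $g_n$ in place of $g$, become
\begin{equation}\label{eq:vb}
\nabla v=\nabla g_n(p),\qquad Db=\frac{g_n(p)}{v}I-Y\otimes\nabla g_n(p),\qquad p=b+vY.
\end{equation}
No derivative of $Y$ appears here. We need two lemmas on this system.

\begin{lemma}\label{lem:ODE}
Let $Y\in C(\overline B_R;\R^2)$ with $Y(0)=0$, and let $v_0>0$, $p_0\in\R^2$. There is a unique pair $(v,b)$ on $\overline B_R$, with $v>0$, $v(0)=v_0$ and $b(0)=p_0$, whose radial derivatives are those prescribed by \eqref{eq:vb}. It satisfies $v+v^{-1}+|b|\le C$, where $C$ depends only on $H$, $R$, $\max|Y|$, $v_0$ and $p_0$. The pair $(v,b)$ is continuous and depends continuously on $Y$ in the uniform norm. If $Y\in C^{l,\alpha}_{\rm loc}(B_R)$, then so is $(v,b)$.
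\end{lemma}

\begin{proof}
Along the segment $s\mapsto sx$, $0\le s\le1$, we have to solve
$$v'=\nabla g_n(p)\cdot x,\qquad b'=\frac{g_n(p)}{v}\,x-\big(\nabla g_n(p)\cdot x\big)Y(sx),\qquad p=b+vY(sx).$$
Let $E=v+g_n(b)/v$. Then $|p-b|\le Cv$ and $(1+|p|+|b|)^2\le CvE$. Hence $|v'|\le CE$, and
$$\Big(\frac{g_n(b)}{v}\Big)'=\frac{\big(g_n(p)\nabla g_n(b)-g_n(b)\nabla g_n(p)\big)\cdot x}{v^2}-\frac{(\nabla g_n(b)\cdot Y)(\nabla g_n(p)\cdot x)}{v}\le CE,$$
because the first numerator is at most $C(1+|p|+|b|)^2|p-b|$. Gronwall's lemma bounds $E$, and therefore $v$, $v^{-1}$ and $b$. So the solution exists on $[0,1]$. The remaining assertions follow from the dependence of solutions of ordinary differential equations on parameters.
\end{proof}

\begin{lemma}\label{lem:Frob}
In Lemma \ref{lem:ODE}, suppose that $Y$ is smooth in $B_R$, that $\dv Y=0$, and that $D^2g_n(p)\,DY$ is symmetric. Then \eqref{eq:vb} holds in $B_R$.
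\end{lemma}

\begin{proof}
Put $\xi=\nabla g_n(p)$, $P=g_n(p)/v$ and $G=D^2g_n(p)$. We must show that the one-forms
$$\alpha=dv-\xi\cdot dx,\qquad\beta_i=dp_i-P\,dx_i-v\,dY_i\quad(i=1,2)$$
vanish. Since $G$ and $G\,DY$ are symmetric, summing over repeated indices we get
$$d\alpha=-G_{ij}(\beta_j+P\,dx_j+v\,dY_j)\wedge dx_i=-G_{ij}\beta_j\wedge dx_i.$$
Next, $dP=\xi\cdot dY+v^{-1}(\xi\cdot\beta-P\alpha)$. Moreover $dY_j\wedge dx_i+dx_j\wedge dY_i=0$ for all $i,j$, because $\dv Y=0$. Therefore
$$d\beta_i=-v^{-1}(\xi\cdot\beta-P\alpha)\wedge dx_i-\alpha\wedge dY_i.$$
By construction, the three forms vanish on radial vectors. In polar coordinates they are thus multiples of $d\theta$, with coefficients vanishing at $r=0$. The identities above form a homogeneous linear system of ordinary differential equations in $r$ for these coefficients. Hence the coefficients vanish identically.
\end{proof}

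\begin{proof}[Proof of Theorem \ref{thm:rep}]
(i) The factorization follows from Proposition \ref{prop:Y} and (Q1). If $Y\equiv0$, then $P$ is a constant $\lambda>0$ by \eqref{eq:P}. By \eqref{eq:sys}, $p=\lambda(x-x_0)$ and $v=g(\lambda(x-x_0))/\lambda$. This is \eqref{eq:bubble} with $\sqrt2\lambda$ in place of $\lambda$. Conversely, $T_u=0$ for these functions.

(ii) Let $v_0=e^{-u_0/2}$ and $p_0=\nabla F(-v_0\xi_0/2)$. If $\Phi\equiv0$, take $\lambda=g(p_0)/v_0$ and $x_0=-p_0/\lambda$ above. Assume now that $\Phi\not\equiv0$.

We first fix $n$ and $\delta>0$, and put $\chi_\delta=\overline{\Phi'}^{\,2}/(|\Phi'|^2+\delta)$. Let $\mathcal K$ be the set of maps $h:\overline B_n\to\CC$ with $h(0)=0$ and $C^{1/K}$ seminorm at most $C_n$. By (Q2), we can choose $C_n$ so that $\mathcal K$ contains the restrictions of all normalized $K$-quasiconformal maps. The set $\mathcal K$ is convex, and compact in the uniform norm.

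Given $h\in\mathcal K$, apply Lemma \ref{lem:ODE} to $Y=\overline{\Phi\circ h}$. Let $\nu=\nu(D^2g_n(p)^{-1})$ in $B_n$ and $\nu=0$ elsewhere, and consider the $\R$-linear equation
\begin{equation}\label{eq:fix}
\tilde h_{\bar z}=-\tfrac12\Big(\nu\,\tilde h_z-\bar\nu\,\chi_\delta(h)\,\overline{\tilde h_z}\Big)\quad\text{in }\CC.
\end{equation}
By the contraction principle in $L^q$, with $q>2$ close to $2$, it has for each $c\in\CC$ a unique solution of the form $h^c=cz+\mathcal C\varphi$ with $\varphi\in L^q(B_n)$. If $c\ne0$, then $h^c$ is $K$-quasiregular and $h^c=cz+O(1/z)$, so it is $K$-quasiconformal. Hence the $\R$-linear map $c\mapsto h^c(1)-h^c(0)$ is injective, and so bijective. Thus there is exactly one $c$ for which $\tilde h=h^c-h^c(0)$ is normalized.

The coefficients of \eqref{eq:fix} depend continuously on $h$ in the uniform norm. So $h\mapsto\tilde h|_{\overline B_n}$ is a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point, which is the restriction of a normalized $K$-quasiconformal map $h_{n,\delta}$.

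Next we let $\delta\to0$. Along a subsequence, $h_{n,\delta}$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$ to a normalized $K$-quasiconformal map $h_n$. The coefficients $\nu$ converge uniformly. Moreover $\chi_\delta(h_{n,\delta})\to\overline{\Phi'(h_n)}/\Phi'(h_n)$ boundedly, except at finitely many points of $B_n$. Pass to the limit in \eqref{eq:fix} and multiply by $\Phi'(h_n)$. We find that $f=\Phi\circ h_n$ satisfies
$$f_{\bar z}=-i\operatorname{Im}\big(\nu(D^2g_n(p_n)^{-1})f_z\big)\quad\text{in }B_n,$$
where $v_n$, $b_n$ and $p_n$ are associated with $Y_n=\overline f$ by Lemma \ref{lem:ODE}. As $Y_n$ is H\"older continuous, so is $p_n$. Using alternately the Schauder estimates for Beltrami equations \cite[Chapter 15]{AIM} and Lemma \ref{lem:ODE}, we see that $Y_n$ and $p_n$ are smooth in $B_n$. By \eqref{eq:Bel} and Lemma \ref{lem:Frob}, $\dv Y_n=0$ and \eqref{eq:vb} holds in $B_n$.

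Finally we let $n\to\infty$. By (Q2), along a subsequence $h_n\to h$ and $Y_n\to Y=\overline{\Phi\circ h}$ locally uniformly. By Lemma \ref{lem:ODE}, the functions $v_n$, $v_n^{-1}$ and $b_n$ are bounded on each fixed ball, uniformly in $n$. By \eqref{eq:vb}, so are $\nabla v_n$ and $Db_n$. A further subsequence therefore converges locally uniformly to a solution of \eqref{eq:vb} in $\R^2$, with $g$ in place of $g_n$. Since $Y\in W^{1,2}_{\rm loc}$ and $\dv Y=0$, this is \eqref{eq:sys}. By Proposition \ref{prop:Y}, $u=-2\log v$ has the required properties.
\end{proof}

\section{Asymptotic behavior at infinity}\label{sec:asym}
In this section $H$ may be asymmetric, and $u$ is a solution other than a bubble. We set
$$\omega(R)=\max_{\overline B_R}|Y|,\qquad\Lambda(R)=\sqrt{R\,\omega(R)}.$$
The function $\Lambda(R)/\sqrt R$ is positive and nondecreasing.

\begin{proposition}\label{prop:comp}
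There are $C,\delta>0$, depending only on $H$, such that for all large $R$
\begin{gather}
\sup_{B_R}|u|\le C\Lambda(2R),\qquad M(R)\le C\Lambda(4R),\label{eq:up}\\
\Lambda(R)\le CU(8R),\qquad\Lambda(R)\le CM(64R).\label{eq:low}
\end{gather}
Moreover, with $\ell=\Lambda(8R)$,
\begin{gather}
\big|\{x\in B_R:|DY-S(\nabla w)|>CR^{-2}\ell^{3/2}\}\big|\le CR^2\ell^{-\delta},\label{eq:meas}\\
\|\dist(DY,\Sigma)\|_R\le CR^{-2}\ell^{2-\delta}.\label{eq:dist}
\end{gather}
\end{proposition}

\begin{proof}
The function $u_R(x)=u(Rx)+2\log R$ is a solution, for which
$$v_R=v(R\,\cdot)/R,\qquad P_R=RP(R\,\cdot),\qquad Y_R=RY(R\,\cdot).$$

We begin with \eqref{eq:up}. Let $a=\Lambda(2R)$ and $E=av_R+P_R/a$. Since $E\ge2\sqrt{v_RP_R}\ge c|\nabla v_R|$, identity \eqref{eq:P} yields
$$|\nabla\log E|\le C\big(a+|DY_R|/a\big).$$
By (Q3), $\|DY_R\|_{L^q(B_1)}\le Ca^2$. Morrey's inequality then gives $\log E\le\log E(0)+Ca$ in $B_1$. As $a$ grows at least like $\sqrt R$, we have $\log E(0)+\log R\le a$ for large $R$. Since $v_R\le E/a$ and $1/v_R\le4P_R\le4aE$, the first inequality in \eqref{eq:up} follows.

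Let $G_R$ be the Green function of $-\dv(A\nabla\,\cdot)$ in $B_R$ with pole at $0$. It satisfies $G_R(y)\asymp\log(R/|y|)$ in $B_{R/2}$ and $0\le G_R\le C$ elsewhere, with constants depending only on $K$ \cite{LSW,ChL}. Let $z$ solve $\dv(A\nabla z)=0$ in $B_R$ with $z=u$ on $\partial B_R$. By \eqref{eq:lin},
\begin{equation}\label{eq:Green}
-U(R)\le z\le u,\qquad u(0)=z(0)+\int_{B_R}G_Re^u\,dx.
\end{equation}
In particular
\begin{equation}\label{eq:MU}
M(R/2)\le C\big(U(R)+|u(0)|\big),
\end{equation}
which completes the proof of \eqref{eq:up}.

Next, apply Lemma \ref{lem:tail} to $u_R$ with $L=1+U(2R)+M(2R)$. By \eqref{eq:lin} and \eqref{eq:TS},
\begin{equation}\label{eq:err}
|DY_R-S(-\nabla u_R/2)|\le C|D^2u_R|.
\end{equation}
Hence $|DY_R|\le Ct^2L^2$ outside a subset of $B_1$ of measure $Ct^{-\varepsilon}$, so that $\|DY_R\|_{L^{\varepsilon/4}(B_1)}\le CL^2$. By (Q3) and Morrey's inequality, $|Y_R|\le CL^2$ in $B_{1/2}$. That is, $\Lambda(R/2)\le CL$. Together with \eqref{eq:MU} and $\Lambda\to\infty$, this proves the first inequality in \eqref{eq:low}.

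For the second, let $N(R)=\int_0^RM(r)\,dr/r=\int_{B_R}\log(R/|y|)\,e^u\,dy$. By \eqref{eq:Green}, $z(0)\ge u(0)-CN(2R)$. Since $z^+\le e^u$, the local maximum principle gives $z\le CM(R)\le CN(2R)$ in $B_{R/2}$ for $R\ge1$. By Harnack's inequality and $u\ge z$, we obtain $U(R/4)\le C(N(2R)+|u(0)|)$. Thus $\Lambda(R)\le CN(64R)$ for large $R$.

On the other hand, \eqref{eq:up} and the monotonicity of $\Lambda(r)/\sqrt r$ give $N(r)\le C\Lambda(4r)$ for large $r$. So, for fixed $\tau\in(0,1/4)$ and large $R$,
$$\Lambda(R)\le CN(\tau R)+C\log\frac{64}{\tau}\,M(64R)\le C\sqrt\tau\,\Lambda(R)+C\log\frac{64}{\tau}\,M(64R).$$
Choosing $\tau$ small proves \eqref{eq:low}.

Finally, $L\le C\ell$ by \eqref{eq:up}. Lemma \ref{lem:tail} with $t=\ell^{1/2}$ and \eqref{eq:err} give \eqref{eq:meas}. On the exceptional set we use $\dist(DY_R,\Sigma)\le|DY_R|$, the bound $\|DY_R\|_{L^q(B_1)}\le C\ell^2$ and H\"older's inequality. This gives \eqref{eq:dist}, after decreasing $\delta$.
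\end{proof}

\section{Quantization result}\label{sec:quant}
In this section $H$ is symmetric and $\Phi_u$ is a polynomial of degree $k-1\ge1$. Constants may depend on $u$. By (Q2), $\omega(R)\asymp|h(R)|^{k-1}$ and $\omega(2R)\asymp\omega(R)$ for large $R$. Hence (Q3) and Proposition \ref{prop:comp} give, for large $R$ and a new $\delta>0$,
\begin{gather}
M(R)\asymp U(R)\asymp\Lambda(R),\qquad\|DY\|_R\asymp\omega(R)/R,\label{eq:equiv}\\
\|\dist(DY,\Sigma)\|_R\le CR^{-\delta}\|DY\|_R.\label{eq:near}
\end{gather}
By (Q2) again, every sequence $R_j\to\infty$ has a subsequence along which
\begin{equation}\label{eq:blow}
Y_j:=\frac{Y(R_j\,\cdot)}{\omega(R_j)}\to Z\quad\text{locally uniformly},\qquad\overline Z=c\,h_\infty^{k-1},
\end{equation}
where $c\ne0$ and $h_\infty$ is normalized and $K$-quasiconformal. We call $Z$ a \emph{blow-down}.

\begin{proposition}\label{prop:quant}
There is $\kappa\in\{\kappa_k^-,\kappa_k^+\}$ such that $\log\Lambda(R)/\log R\to\kappa$. If $k=2$, then $\Lambda(R)\asymp R$.

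In \eqref{eq:blow}, $DY_j\to DZ$ in $L^2_{\rm loc}$, and $DZ=S(\nabla W_0)$ a.e. Here $W_0\ge0$ is continuous, homogeneous of degree $\kappa$, and vanishes exactly on $k$ rays. In each of the $k$ complementary sectors there is a function $W_0^*$ with $\nabla W_0^*=\nabla F(\nabla W_0)^\perp$, and $(W_0,W_0^*)$ is a $C^1$ diffeomorphism of the sector onto $(0,\infty)\times\R$.
\end{proposition}

The proof needs three lemmas. The first one is where the symmetry of $H$ enters.

\begin{lemma}\label{lem:ell}
For all $\xi,\xi'\in\R^2$,
$$-\det\big(S(\xi)-S(\xi')\big)\asymp|S(\xi)-S(\xi')|^2\asymp|\xi-\xi'|^2|\xi+\xi'|^2.$$
The maps $T\mapsto T^+$ and $T\mapsto\overline{Te_1}$ are bi-Lipschitz bijections of $\Sigma$ onto $\CC$. Composed with $S$, they have winding number $-2$ along the unit circle. Moreover $\Sigma=\{T:T^-=\mathcal G(T^+)\}$, where $\mathcal G:\CC\to\CC$ has Lipschitz constant less than one.
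\end{lemma}

\begin{proof}
Let $s=F(\xi)+F(\xi')$, $a=\nabla F(\xi)\cdot\xi'$ and $b=\nabla F(\xi')\cdot\xi$. We have $\tr(S(\xi)S(\xi'))=ab-2F(\xi)F(\xi')$, and $-\det T=\frac12\tr T^2$ for trace-free $T$. Hence
$$-\det\big(S(\xi)-S(\xi')\big)=s^2-ab=\tfrac12\big[(s-a)(s+b)+(s+a)(s-b)\big].$$
By homogeneity and uniform convexity,
$$s-a=F(\xi')-F(\xi)-\nabla F(\xi)\cdot(\xi'-\xi)\ge c|\xi-\xi'|^2,$$
and likewise for $s-b$. Since $F$ is even, replacing $\xi'$ by $-\xi'$ gives $s+a,\,s+b\ge c|\xi+\xi'|^2$. On the other hand $S$ is even, so
$$|S(\xi)-S(\xi')|\le C(|\xi|+|\xi'|)\min_\pm|\xi\pm\xi'|\le C|\xi-\xi'||\xi+\xi'|.$$
This proves the first assertion. It follows that both maps are bi-Lipschitz onto their images, and that $|T^-|\le k_1|T^+|$ for all $T\in\Sigma-\Sigma$, with $k_1<1$.

For the Euclidean norm, both compositions equal $\bar\xi^2/2$. The winding number does not change along the homotopy $(1-t)F+t|\xi|^2/2$, so it is $-2$. By homogeneity, both maps are onto.
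\end{proof}

\begin{lemma}\label{lem:approx}
{\rm(i)} If $Z\in W^{1,2}(B_R)$ and $DZ\in\Sigma$ a.e., then $Z\in C^1$ and $\overline{\partial_1Z}$ is quasiregular, with distortion depending only on $H$. There is $\alpha>0$ such that, for every constant matrix $T$ and $r\le R/2$,
$$\osc_{B_r}DZ\le C(r/R)^\alpha\|DZ-T\|_R.$$
{\rm(ii)} For every $X\in W^{1,2}(B_R;\R^2)$ there is a map $Z$ as in {\rm(i)} with $\|DX-DZ\|_R\le C\|\dist(DX,\Sigma)\|_R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ell}, the difference quotients of $\overline{Z(x)-Tx}$ are uniformly quasiregular. So (i) follows from (Q1), (Q3) and Morrey's inequality.

For (ii), let $f=\overline X$. The equation $\varphi=\chi_{B_R}\big(\mathcal G(f_z+\mathcal S\varphi)-f_{\bar z}\big)$ is solvable in $L^2$ by the contraction principle, and $\|\varphi\|_R\le C\|\mathcal G(f_z)-f_{\bar z}\|_R$. Take $\overline Z=f+\mathcal C\varphi$.
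\end{proof}

By \eqref{eq:equiv}, \eqref{eq:near} and Lemma \ref{lem:approx}, on each ball $DY_j$ is asymptotic in $L^2$ to a bounded equicontinuous sequence with values in $\Sigma$. Therefore
\begin{equation}\label{eq:strong}
DY_j\to DZ\ \text{ in }L^2_{\rm loc},\qquad Z\in C^1,\qquad DZ\in\Sigma.
\end{equation}
We define $\omega_Z$ and $\Lambda_Z$ as before, with $Z$ in place of $Y$.

\begin{lemma}\label{lem:hodo}
Let $Z$ be a blow-down. If $k=2$, then $Z$ is linear. If $k\ge3$, there are $b_\pm\in(0,+\infty]$ such that
\begin{equation}\label{eq:min}
\Lambda_Z(r)\asymp\min\{b_+r^{\kappa_k^+},\,b_-r^{\kappa_k^-}\}\qquad(r>0),
\end{equation}
with constants independent of $Z$. If, in addition, $\Lambda_Z(r)\asymp r^\kappa$ for some $\kappa$, then $DZ=S(\nabla W_0)$ with $W_0$ as in Proposition \ref{prop:quant}.
\end{lemma}

\begin{proof}
Let $\zeta=\overline{\partial_1Z}$ and $d=k-2$. By Lemma \ref{lem:ell}, Lemma \ref{lem:approx}(i), (Q3) and the doubling property of $\omega_Z$,
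\begin{equation}\label{eq:zeta}
\omega_Z(r)\asymp r\max_{\overline B_r}|DZ|\asymp r\max_{\overline B_r}|\zeta|.
\end{equation}
So $\zeta$ is a nonzero quasiregular map of polynomial growth. Since $Z$ is locally injective off the origin, Hurwitz's theorem, applied to the difference quotients, shows that $\zeta\ne0$ off the origin. Furthermore
$$\overline Z(x+\tau)-\overline Z(x)=c\prod_{\sigma^{k-1}=1}\big(h_\infty(x+\tau)-\sigma h_\infty(x)\big).$$
For small $\tau>0$, each factor with $\sigma\ne1$ has winding number $1$ along the unit circle. The factor with $\sigma=1$ vanishes nowhere in $\CC$, so it has winding number $0$. Hence $\zeta$ has winding number $d$, and (Q1) and (Q2) give
$$\zeta=c_1h_1^d,$$
with $c_1\ne0$ and $h_1$ normalized and quasiconformal. If $k=2$, then $\zeta$ is constant, and so is $DZ$ by Lemma \ref{lem:ell}.

Let $k\ge3$. We pass to the hodograph plane. Set
\begin{gather*}
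\gamma(\theta)=e^{i\theta}/\eta,\qquad n(\theta)=\nabla F(\gamma)=(\eta+i\eta')e^{i\theta},\\
m_1=\eta^{-2},\qquad m_2=\eta(\eta+\eta'')>0.
\end{gather*}
Then $\gamma\cdot n=1$, $\gamma'=m_1n^\perp$ and $n'=m_2\gamma^\perp$. For $(t,\theta)\in\R^2$ let $\xi=e^t\gamma(\theta)$ and, with a continuous branch of the root,
$$x(t,\theta)=h_1^{-1}\Big(\big(\overline{S(\xi)e_1}/c_1\big)^{1/d}\Big).$$
By Lemma \ref{lem:ell}, $DZ(x)=S(\xi)=e^{2t}(n\otimes\gamma-\frac12I)$, and $x$ induces a $W^{1,2}_{\rm loc}$ homeomorphism of $\R\times(\R/d\pi\mathbb Z)$ onto $\R^2\setminus\{0\}$. Each loop $x(t,\cdot)$ has winding number $-1$, and $|x|\le Ce^{C|t|}$.

The form $S(\xi)\,dx=d(Z\circ x)$ is closed, so that
$$(n'\otimes\gamma+n\otimes\gamma')x_t=(2n\otimes\gamma-I)x_\theta.$$
Taking scalar products with $\gamma$ and $n^\perp$, we obtain $\gamma\cdot x_\theta=m_1n^\perp\cdot x_t$ and $n^\perp\cdot x_\theta=-m_2\gamma\cdot x_t$. Thus $\Psi=(\Psi_1,\Psi_2)=e^t(x\cdot\gamma,\,x\cdot n^\perp)$ solves the linear system
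$$\partial_t\Psi=\mathcal D\Psi,\qquad\mathcal D(\phi,\psi):=(-\psi'/m_2,\ \phi'/m_1),$$
with $\Psi(t,\theta+d\pi)=(-1)^d\Psi(t,\theta)$. With this boundary condition, $\mathcal D$ is self-adjoint for the norm $\|(\phi,\psi)\|^2=\int_0^{d\pi}(m_2\phi^2+m_1\psi^2)$, and it has compact resolvent. The component of $\Psi(t,\cdot)$ in the eigenspace of an eigenvalue $\mu$ has the form $e^{\mu t}\Psi^\mu$. Since $|\Psi|\le Ce^{C|t|}$, only finitely many $\Psi^\mu$ are nonzero.

We now identify these eigenvalues. We have $x=e^{-t}(\Psi_1n+\Psi_2\gamma^\perp)$, so $\Psi$ never vanishes. As $\theta$ increases by $d\pi$, the positively oriented frame $(n,\gamma^\perp)$ turns by $d\pi$, while $x$ turns by $-2\pi$. Hence $\Psi$ turns by $-k\pi$. Eigenfunctions of $\mathcal D$ never vanish either. Letting $t\to\pm\infty$, we see that $\Psi^\mu$ turns by $-k\pi$ when $\mu$ is the largest or the smallest eigenvalue present.

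An eigenfunction $(\phi,\psi)$ satisfies
\begin{equation}\label{eq:turn}
\phi\psi'-\psi\phi'=-\mu(m_2\phi^2+m_1\psi^2).
\end{equation}
So these two eigenvalues are positive. For each of them, $\phi$ solves \eqref{eq:Hill} and has exactly $k$ zeros in $[0,d\pi)$, whence $\varrho(\mu)=k/(k-2)$. All eigenvalues present therefore lie in $[\mu_k^-,\mu_k^+]$. The interior of this interval is empty or an instability interval, where \eqref{eq:Hill} has no nontrivial bounded solution. So only $\mu_k^-$ and $\mu_k^+$ can occur.

On the loop $x(t,\cdot)$ we have $|\zeta|\asymp e^{2t}$. By the quasisymmetry of $h_1^{-1}$, all the values of $|x|$ on this loop are comparable. Hence they are comparable to
$$r(t):=e^{-t}\|\Psi(t,\cdot)\|\asymp\max_{\mu\in\{\mu_k^-,\mu_k^+\}}\|\Psi^\mu\|e^{(\mu-1)t}.$$
By \eqref{eq:zeta} and quasisymmetry, $\Lambda_Z(r(t))\asymp r(t)e^t$, with constants depending only on $H$ and $k$. Eliminating $t$ and recalling \eqref{eq:kappa}, we get \eqref{eq:min}, where $b_\pm=+\infty$ exactly when $\mu_k^\mp$ is absent.

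Finally, if $\Lambda_Z(r)\asymp r^\kappa$, then only one eigenvalue $\mu$ is present, and $\kappa=\mu/(\mu-1)$. In that case $x=e^{(\mu-1)t}x(0,\theta)$ is of class $C^1$, and $x\cdot d\xi=\Psi_1dt+m_1\Psi_2d\theta=\mu^{-1}d\Psi_1$. This and the analogous identity for $\Psi_2$ give
$$\xi\cdot dx=\kappa^{-1}d\Psi_1,\qquad\nabla F(\xi)^\perp\cdot dx=\kappa^{-1}d\Psi_2.$$
By \eqref{eq:turn}, $\Psi$ maps the strip between two consecutive zeros of $\phi$ diffeomorphically onto a half-plane. In particular $dx$ is invertible. So $W_0=|\Psi_1|/\kappa$ and $W_0^*=\operatorname{sign}(\Psi_1)\Psi_2/\kappa$, seen as functions of $x$, have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
Let first $k=2$. A blow-down satisfies $DZ\equiv S(\xi)$ with $\xi\ne0$, and we take $W_0=|\xi\cdot x|$. It remains to show that $\|DY\|_R\asymp1$.

Let $T(R)$ be the mean of $DY$ over $B_R$, and let $e(R)=\|DY-T(R)\|_R$. By Lemma \ref{lem:approx} and \eqref{eq:near},
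$$e(\tau R)\le C\tau^\alpha e(R)+C\tau^{-1}R^{-\delta}\|DY\|_R\qquad(0<\tau\le1/2).$$
Fix $\tau$ with $C\tau^\alpha\le\frac12$. For $r_j=r_0\tau^{-j}$, $e_j=e(r_j)$ and $E_j=\|DY\|_{r_j}$, we then have
\begin{equation}\label{eq:iter}
e_{j-1}\le\tfrac12e_j+Cr_j^{-\delta}E_j,\qquad|T(r_{j-1})-T(r_j)|\le Ce_j.
\end{equation}
Summing over $j\le J$ gives
$$\max_{j\le J}E_j\le E_J+C\sum_{j\le J}e_j\le CE_J+Cr_0^{-\delta}\max_{j\le J}E_j.$$
If $r_0$ is large, it follows that $E_J\ge cE_0>0$ for all $J$.

For the upper bound, \eqref{eq:strong} and the linearity of blow-downs give $E_{j+1}/E_j\to1$. Hence $e_j\le E_j=r_j^{o(1)}$. Iterating \eqref{eq:iter} from $J$ down to $j$ and letting $J\to\infty$, we get $e_j\le Cr_j^{-\delta/2}$. So $T(r_j)$ converges, and $E_j$ is bounded.

Let now $k\ge3$ and $\epsilon>0$. For $s>1$, put
$$\delta_j=\frac{\log\big(\Lambda(s^{j+1})/\Lambda(s^j)\big)}{\log s}.$$
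In \eqref{eq:blow} we have $\Lambda(rR_j)/\Lambda(R_j)\to\Lambda_Z(r)$. By \eqref{eq:min} and compactness, we can fix $s$ so large that, for all large $j$,
$$\kappa_k^--\epsilon\le\delta_j\le\kappa_k^++\epsilon,$$
and
$$\delta_j\ge\kappa_k^+-\epsilon\qquad\text{or}\qquad\delta_{j+1}\le\kappa_k^-+\epsilon.$$
The two alternatives correspond to the corner of the minimum in \eqref{eq:min} lying at $r\ge s$ or at $r\le s$. If $2\epsilon<\kappa_k^+-\kappa_k^-$ and the first alternative fails for one large $j$, then the second holds from that $j$ on.

In all cases, for small $\epsilon$ there is $\kappa\in\{\kappa_k^-,\kappa_k^+\}$ with $|\delta_j-\kappa|\le\epsilon$ for all large $j$. All limit points of $\log\Lambda(R)/\log R$ are then within $\epsilon$ of $\kappa$. So $\kappa$ is independent of $\epsilon$ and is the limit. The same bounds on $\delta_j$ give $\log\Lambda_Z(r)/\log r\to\kappa$ for every blow-down, both as $r\to0$ and as $r\to\infty$. By \eqref{eq:min}, $\Lambda_Z(r)\asymp r^\kappa$, and the last assertion of Lemma \ref{lem:hodo} applies.
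\end{proof}

\section{Proofs of Theorems \ref{thm:growth} and \ref{thm:rigid}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Case (a) and the existence statement are contained in Theorem \ref{thm:rep}. If $\Phi_u$ is transcendental, then $\log\omega(R)/\log R\to\infty$, because $h(B_R)\supset B_{cR^{1/K}}$ for $R\ge1$. So (c) follows from \eqref{eq:low}. In case (b), the assertions on $M(R)$ follow from \eqref{eq:equiv} and Proposition \ref{prop:quant}.

It remains to identify the limit profile. Pass to a subsequence as in \eqref{eq:blow}, and let $w_j=w(R_j\,\cdot)/\Lambda(R_j)$. Since $M\asymp\Lambda$, it suffices to show that $w_j\to W_0$ along a further subsequence. Note that $\Delta^HW_0=0$ in each sector, because $W_0^*$ exists.

By \eqref{eq:up}, the functions $w_j$ are locally uniformly bounded, and the nonnegative measures $\dv\nabla F(\nabla w_j)$ have locally bounded mass. By Caccioppoli's inequality we may assume that $w_j\rightharpoonup W$ in $W^{1,2}_{\rm loc}$. Under these conditions the gradients converge in $L^1_{\rm loc}$, by the theorem of Boccardo and Murat \cite{BM}. Using \eqref{eq:meas} and Proposition \ref{prop:quant}, we obtain
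$$\dv\nabla F(\nabla W)\ge0,\qquad S(\nabla W)=DZ=S(\nabla W_0).$$
By Lemma \ref{lem:ell}, $\nabla W=\pm\nabla W_0$ a.e., so $W$ is locally Lipschitz. We have $W\ge0$, because
$$\int_{B_r}\max\{-w_j,0\}\,dx\le\frac{M(rR_j)}{R_j^2\Lambda(R_j)}\to0.$$
We also have $W(0)=0$, because \eqref{eq:up} gives $|W|\le C\sqrt r$ in $B_r$ for $r\le1/2$.

In each sector, use $(W_0,W_0^*)$ as coordinates. Then $W=\beta(W_0)$, where $\beta\ge0$ is Lipschitz, $\beta(0)=0$ and $|\beta'|=1$ a.e. In these coordinates, the inequality $\dv\nabla F(\nabla W)\ge0$ says that $\beta''\ge0$. Hence $\beta(s)=s$, that is, $W=W_0$.
\end{proof}

For Theorem \ref{thm:rigid} we need a Harnack inequality with a linear error.

\begin{lemma}\label{lem:Harn}
If $u$ is a solution and $u\le\tau$ in $B_{2r}(x_0)$, then
$$\sup_{B_{r/2}(x_0)}(\tau-u)\le C\Big(\inf_{B_r(x_0)}(\tau-u)+re^{\tau/2}\Big),\qquad C=C(K).$$
\end{lemma}

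\begin{proof}
Let $z=\tau-u$ and $\psi=z+1-e^{-z}$. In $B_{2r}(x_0)$ we have $0\le z\le\psi\le2z$ and $|\nabla\psi|\le2|\nabla z|$. By \eqref{eq:lin},
$$\tr(AD^2\psi)\le e^{-z}\big(2e^\tau-K^{-1/2}|\nabla z|^2\big)\le0\qquad\text{where }|\nabla\psi|>C_0e^{\tau/2}.$$
We use the following theorem of Imbert and Silvestre \cite[Theorem 5.1]{IS}. There are $\varepsilon_0,\varepsilon>0$, depending on the ellipticity constants, such that if $\tilde\psi\ge0$ is a viscosity supersolution of a Pucci equation in $B_2$ wherever $|\nabla\tilde\psi|\ge\varepsilon_0$, and $\inf_{B_1}\tilde\psi\le1$, then $|\{\tilde\psi>t\}\cap B_1|\le Ct^{-\varepsilon}$.

This applies to $\tilde\psi=\psi(x_0+r\,\cdot)/L$ with $L=2\inf_{B_r(x_0)}z+2C_0re^{\tau/2}/\varepsilon_0$. Hence the mean of $z^{\varepsilon/2}$ over $B_r(x_0)$ is at most $CL^{\varepsilon/2}$. Since $\dv(A\nabla z)\ge0$, the local maximum principle gives $z\le CL$ in $B_{r/2}(x_0)$.
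\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $u$ is not a bubble. By Theorem \ref{thm:growth} and \eqref{eq:MU},
\begin{equation}\label{eq:final}
M(R)\ge cR,\qquad U(R)\ge cR\qquad\text{for all large }R.
\end{equation}
This excludes the first two conditions.

Assume that $u\to-\infty$. Since the mass is infinite, there are points $x_j$ with $R_j=|x_j|\to\infty$ and $u(x_j)\ge-3\log R_j$. Fix $\tau\in\R$. For large $j$, we have $u\le\tau$ outside $B_{R_j/2}$. Apply Lemma \ref{lem:Harn} with $r=R_j/4$ along a chain of balls centered on $\partial B_{R_j}$, starting from $x_j$. The number of balls needed is independent of $j$. Since the minimum of $u$ over $\overline B_{R_j}$ is attained on the boundary, we get
$$U(R_j)\le C\big(|\tau|+\log R_j+R_je^{\tau/2}\big),\qquad C=C(K).$$
For $\tau$ sufficiently negative, this contradicts \eqref{eq:final}.

Finally, if $u$ is bounded from above, Lemma \ref{lem:Harn} with $x_0=0$ gives $U(R)=O(R)$. Then $M(R)=O(R)$ by \eqref{eq:MU}. Since $\kappa_k^->1$ for $k\ge3$, Theorem \ref{thm:growth} leaves only case (b) with $k=2$.
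\end{proof}

\end{document}
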